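\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\title[A short proof for a nonlocal dead-core problem]{A short proof of improved regularity for a nonlocal dead-core problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a direct proof of the growth estimate of dos Prazeres, Teymurazyan and Urbano at branching points of a two-phase nonlocal dead-core problem. Blow-up, compactness and the Liouville theorem are replaced by Taylor's formula for the fundamental solution and a scalar recursion. A touching argument makes the estimate linear in the norm of the solution.
\end{abstract}

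\maketitle

\section{Introduction}

This note concerns bounded solutions of the \textit{two-phase} dead-core equation
\begin{equation}\label{equation}
-(-\Delta)^su=u_+^\gamma-u_-^\gamma\quad\textrm{in}\ B_1,
\end{equation}
with $\gamma\in(0,1/3)$ and $1-\frac{\gamma}{2}<s<1$. Schauder theory places such solutions in $C^{2s+\gamma}_{\mathrm{loc}}$. The main result of dos Prazeres, Teymurazyan and Urbano \cite[Theorem 4.1]{PTU} improves on this at a \textit{branching point} $x_0\in B_{1/2}$, that is, a point where $u$, $Du$ and $D^2u$ vanish:
\begin{equation}\label{mainestimate}
|u(x)|\le C(n,\gamma)\|u\|_{L^\infty(\R^n)}|x-x_0|^{\frac{2s}{1-\gamma}}.
\end{equation}
We give an elementary proof of \eqref{mainestimate}, under the same hypotheses and with the same dependence of the constant.

For non-negative solutions of local equations, the corresponding estimate was obtained by Teixeira \cite{T16}, with an argument that needs the sign of the solution (see also Alt and Phillips \cite{AP86}). The proof in \cite{PTU} is a blow-up argument in the style of Serra \cite{S15}. It requires interior $C^{1,\sigma}$ and Schauder estimates, compactness of rescaled solutions, stability of the equation for their increments, and a Liouville theorem for the limit. Blow-up and a Liouville theorem are also the basis of the recent work \cite{BSHS} on local fully nonlinear two-phase equations.

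We use none of these tools. The starting point is a linear estimate which, for $x_0=0$ and $M:=\|u\|_{L^\infty(\R^n)}$, yields the implication
$$
|u(x)|\le A|x|^p\quad\Longrightarrow\quad|u(x)|\le C(A^\gamma+M)|x|^{2s+\gamma p},
$$
for $2\le p\le\frac{2s}{1-\gamma}$. We iterate it, starting from $p=2$. As $\gamma<1$, the exponents converge to $\frac{2s}{1-\gamma}$ \textit{and the constants stay bounded}. This proves \eqref{mainestimate} with $1+M$ in place of $M$, and already covers the normalized case $M=1$, for which the proof in \cite{PTU} is written.

Small solutions need a separate argument. Indeed, $u/M$ solves \eqref{equation} with the right-hand side multiplied by $M^{\gamma-1}$, a factor that is unbounded as $M\to0$. We touch the solution once from above and once from below, and find that the oscillation of the right-hand side is bounded independently of this factor. A large factor then forces the solution to decay near any of its zeros.

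Several ingredients are borrowed. Subtracting a Taylor polynomial from the fundamental solution is a classical device of Bers \cite{B55} and of Caffarelli and Friedman \cite{CF85}, and smoothing the fractional fundamental solution near its pole follows Silvestre \cite{S07}. Pointwise Schauder estimates for the fractional Laplacian are known (see Li and Wu \cite{LW21}); we prove the version we need, keeping track of the constant. The closest precedent for the iteration is \cite[Proposition 2.1]{ST18}, where Soave and Terracini apply the Caffarelli--Friedman lemma repeatedly to a local sublinear equation and reach every exponent below the critical one. Our observation is that, in the present range, the same iteration reaches the critical exponent itself. In the argument for small solutions, bounding a monotone term at an extremum point is familiar from penalized obstacle problems, and the dyadic induction is of the kind used in \cite{T16}. The nonlocal tail is controlled through its differences, under the same integrability condition as in \cite{PTU}.

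\smallskip

Section \ref{s2} fixes the notation and states the only two results quoted in the proof; neither is an estimate. Section \ref{s3} contains the linear estimate and the oscillation bound, and Section \ref{s4} derives \eqref{mainestimate} from them. In Section \ref{s5}, we record what the proof gives for other values of $s$.

\section{Notation and known results}\label{s2}

\subsection{Notation}
As usual, $B_r(x_0)\subset\R^n$, $n\ge1$, is an open ball and $B_r:=B_r(0)$. Until Section \ref{s5}, we assume $\gamma\in(0,1/3)$ and $1-\frac\gamma2<s<1$, so that $s>5/6$. The letter $C$ stands for positive constants that \textit{depend only on $n$ and $\gamma$}. Functions in $L^\infty(\R^n)$ are taken to be bounded everywhere by their norm. Set
$$
f(t):=t_+^\gamma-t_-^\gamma\qquad\textrm{and}\qquad\beta:=\frac{2s}{1-\gamma},
$$
where $t_\pm:=\max(\pm t,0)$. Then
\begin{equation}\label{exponents}
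2+\gamma<2s+2\gamma<\beta\le\frac{2}{1-\gamma}<3,\qquad\beta-2s=\gamma\beta<3\gamma<1.
\end{equation}

We write
$$
(-\Delta)^su(x)=\frac12\int_{\R^n}\big(2u(x)-u(x+h)-u(x-h)\big)K(h)\,dh,
$$
where $K(h):=c_{n,s}|h|^{-n-2s}$ and
$$
c_{n,s}:=\frac{4^ss\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}\le C(1-s)
$$
is the standard normalization constant. In particular,
\begin{equation}\label{moment}
\int_{\R^n}\min(1,|h|^2)K(h)\,dh\le C.
\end{equation}
The second difference of a smooth function $\psi$ has $L^1$ norm at most $\min\left(4\|\psi\|_{L^1},|h|^2\|D^2\psi\|_{L^1}\right)$, and so \eqref{moment} gives
\begin{equation}\label{L1}
\|(-\Delta)^s\psi\|_{L^1(\R^n)}\le C\left(\|\psi\|_{L^1(\R^n)}+\|D^2\psi\|_{L^1(\R^n)}\right).
\end{equation}

\subsection{Notion of solution}
We work with the viscosity solutions of \cite{PTU}, allowing for a general continuous nonlinearity $F$.

\begin{definition}\label{viscosity}
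Let $B$ be a ball. We call $u\in L^\infty(\R^n)\cap C(B)$ a viscosity solution of $-(-\Delta)^su=F(u)$ in $B$ if the following holds for all $B_r(z)\subset B$ and all $\varphi\in C^2(\overline{B_r(z)})$ with $\varphi(z)=u(z)$. If $\varphi>u$ in $B_r(z)\setminus\{z\}$, then
\begin{align*}
F(u(z))\le{}&\mathrm{P.V.}\int_{B_r}\big(\varphi(z+h)-\varphi(z)\big)K(h)\,dh\\
&+\int_{\R^n\setminus B_r}\big(u(z+h)-u(z)\big)K(h)\,dh,
\end{align*}
and if $\varphi<u$ in $B_r(z)\setminus\{z\}$, then the opposite inequality holds.
\end{definition}

Such a function is a viscosity solution of the linear equation $(-\Delta)^su=g$, with the continuous right-hand side $g:=-F(u)$. The next fact, contained in \cite[Lemma 3.4.13]{FR24}, therefore applies to it.

\begin{theorem}\label{distributional}
Let $B$ be a ball and $g\in C(B)$. Every bounded viscosity solution of $(-\Delta)^su=g$ in $B$ is a distributional solution, that is,
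$$
\int_{\R^n}u\,(-\Delta)^s\varphi\,dx=\int_Bg\,\varphi\,dx,\quad\forall\varphi\in C_c^\infty(B).
$$
\end{theorem}

We also need the classical formula for the fundamental solution, which is valid in every dimension $n\neq2s$ (see, for example, \cite[Section 2]{B16}).

\begin{theorem}\label{fundamental}
The function
$$
\Phi(x):=a_{n,s}|x|^{2s-n},\qquad a_{n,s}:=\frac{\Gamma(\frac n2-s)}{4^s\pi^{n/2}\,\Gamma(s)},
$$
satisfies $(-\Delta)^s\Phi=\delta_0$ in the sense of distributions in $\R^n$.
\end{theorem}

\section{Growth and oscillation estimates}\label{s3}

The two lemmas of this section are independent of each other. The first one concerns the linear equation.

\begin{lemma}\label{linear}
Let $2<p<3$, and let $u\in L^\infty(\R^n)\cap C(B_{1/2})$ be a distributional solution of $(-\Delta)^su=g$ in $B_{1/2}$, where $|g(y)|\le A|y|^{p-2s}$. If $u(x)=o(|x|^2)$ as $x\to0$, then
$$
|u(x)|\le\frac{C}{(p-2)(3-p)}\left(A+\|u\|_{L^\infty(\R^n)}\right)|x|^p,\quad\forall x\in\R^n.
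$$
\end{lemma}

\begin{proof}
The estimate is trivial for $|x|\ge1/4$. For $x\in B_{1/4}$, we represent $u$ as a potential plus a smooth function, and expand both.

\medskip

\textsc{Step 1.} Let $\Psi:=\Phi-a_{n,s}$ be the fundamental solution that vanishes on $\partial B_1$. Since
$$
(n-2s)a_{n,s}=\frac{2\,\Gamma(\frac n2+1-s)}{4^s\pi^{n/2}\,\Gamma(s)}
$$
is bounded uniformly in $s$, we have $|D^j\Psi(x)|\le C|x|^{2s-n-j}$ for $1\le j\le5$. Hence also $|\Psi|\le C$ in $B_1\setminus B_{1/8}$. Fix a radial function $\eta\in C_c^\infty(B_{1/4})$ with $\eta=1$ in $B_{1/8}$, and set $G:=\eta\Psi$ and $H:=(1-\eta)\Psi$. For $1\le j\le5$,
\begin{equation}\label{kernel}
|D^jG(x)|\le C|x|^{2s-n-j}\quad\textrm{and}\quad|D^jH(x)|\le C(1+|x|)^{2s-n-j}.
\end{equation}
The function $S:=(-\Delta)^sH$ is smooth, and $(-\Delta)^sG=\delta_0-S$ by Theorem \ref{fundamental}. Outside $B_1$ we thus have $S=K*G$, so $S$ and all its derivatives are integrable. Moreover, \eqref{L1} with $\psi=D^3H$ and \eqref{kernel} give $\|D^3S\|_{L^1(\R^n)}\le C$. Therefore,
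\begin{equation}\label{smoothpart}
|D^3(S*u)|\le C\|u\|_{L^\infty(\R^n)}.
\end{equation}

Extend $g$ by zero outside $B_{1/2}$. If $\varphi\in C_c^\infty(B_{1/4})$, then $G*\varphi\in C_c^\infty(B_{1/2})$ and $(-\Delta)^s(G*\varphi)=\varphi-S*\varphi$. Testing the equation with $G*\varphi$, and using that $G$ and $S$ are even, we obtain
\begin{equation}\label{representation}
u=G*g+S*u\quad\textrm{in}\ B_{1/4}.
\end{equation}
This holds at every point, as both sides are continuous.

\medskip

\textsc{Step 2.} For $y\neq0$, let $T(x,y)$ be the second-order Taylor polynomial of $x\mapsto G(x-y)$ at $x=0$. By \eqref{kernel}, and because $p>2$, the integral
$$
P(x):=\int_{\R^n}T(x,y)g(y)\,dy
$$
converges absolutely and defines a polynomial of degree at most two. Again by \eqref{kernel},
$$
|G(x-y)-T(x,y)|\le
\begin{cases}
C|x|^3|y|^{2s-n-3},&|y|\ge2|x|,\\[2pt]
C|x|^2|y|^{2s-n-2}+|G(x-y)-G(-y)|,&|y|<2|x|.
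\end{cases}
$$
As $2s-1>2/3$, we have $G\in W^{1,1}(\R^n)$ and
$$
\int_{|y|<2|x|}|G(x-y)-G(-y)|\,dy\le|x|\int_{B_{3|x|}}|DG|\,dy\le C|x|^{2s}.
$$
Together with the bound on $g$, these estimates yield
\begin{align*}
|G*g(x)-P(x)|&\le CA|x|^3\int_{|y|\ge2|x|}|y|^{p-3-n}\,dy\\
&\quad+CA|x|^2\int_{|y|<2|x|}|y|^{p-2-n}\,dy+CA|x|^p\\
&\le\frac{CA}{(p-2)(3-p)}|x|^p.
\end{align*}
Let $Q$ be the sum of $P$ and the second-order Taylor polynomial of $S*u$ at the origin. By \eqref{smoothpart} and \eqref{representation},
$$
|u(x)-Q(x)|\le\frac{CA}{(p-2)(3-p)}|x|^p+C\|u\|_{L^\infty(\R^n)}|x|^3,\quad x\in B_{1/4}.
$$
Since $u(x)=o(|x|^2)$ and $p>2$, it follows that $Q(x)=o(|x|^2)$. The degree of $Q$ is at most two, so $Q\equiv0$, and the lemma is proved.
\end{proof}

The point of the second lemma is that its constant does not depend on the nonlinearity.

\begin{lemma}\label{oscillation}
Let $F$ be continuous and non-decreasing, and let $v$ be a viscosity solution of $-(-\Delta)^sv=F(v)$ in $B_4$ such that
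$$
|v(x)|\le\max(1,|x|)^\beta,\quad\forall x\in\R^n.
$$
Then, for a constant $C_0>0$ that depends only on $n$ and $\gamma$,
$$
\sup_{B_1}F(v)-\inf_{B_1}F(v)\le C_0.
$$
\end{lemma}

\begin{proof}
The function $\phi(x):=(|x|^2-1)_+^3$ is non-negative, of class $C^2$, and vanishes in $B_1$. Let $z$ be a maximum point of $v-\phi$, and $y$ a minimum point of $v+\phi$, in $\overline{B_3}$. For $|x|\ge2$, we have $\phi(x)\ge2|x|^3>|v(x)|+|v(0)|$, so $y,z\in B_2$. Also,
$$
v(y)\le v\le v(z)\quad\textrm{in}\ B_1.
$$
As $F$ is monotone, it suffices to bound $F(v(z))-F(v(y))$.

Apply Definition \ref{viscosity} in $B_1(z)$, with
$$
\varphi(x):=v(z)+\phi(x)-\phi(z)+|x-z|^2.
$$
By \eqref{moment}, the integral over $B_1$ is at most $C$. The kernel $J:=\min(K,c_{n,s})$ is bounded by $C$ and equals $K$ outside $B_1$. Since $|v|\le27$ in $B_3$, the integral over $\R^n\setminus B_1$ differs from $J*v(z)$ by at most $C$. The same reasoning applies at $y$, with the signs reversed, and we get
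\begin{equation}\label{touching}
F(v(z))\le J*v(z)+C\qquad\textrm{and}\qquad F(v(y))\ge J*v(y)-C.
\end{equation}
Finally, $J$ is Lipschitz, with $|DJ(h)|\le C(1+|h|)^{-n-2s-1}$. Hence,
$$
|J*v(z)-J*v(y)|\le C\int_{\R^n}(1+|\xi|)^{\beta-2s-1-n}\,d\xi\le C,
$$
because $\beta-2s<3\gamma<1$. Subtracting the two inequalities in \eqref{touching} completes the proof.
\end{proof}

\section{Growth at branching points}\label{s4}

We can now prove the theorem of \cite{PTU}.

\begin{definition}
We say that $x_0\in B_1$ is a branching point of $u$ when $u$, $Du$ and $D^2u$ all vanish at $x_0$.
\end{definition}

The only consequence of this condition that we use is $u(x)=o(|x-x_0|^2)$ as $x\to x_0$, which follows from Taylor's formula.

\begin{theorem}\label{main}
Let $\gamma\in(0,1/3)$. There is a constant $C>0$, depending only on $n$ and $\gamma$, with the following property. If $1-\frac\gamma2<s<1$, $u\in L^\infty(\R^n)$ is a viscosity solution of \eqref{equation}, and $x_0\in B_{1/2}$ is a branching point of $u$, then
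$$
|u(x)|\le C\|u\|_{L^\infty(\R^n)}|x-x_0|^{\frac{2s}{1-\gamma}},\quad\forall x\in B_{1/2}(x_0).
$$
In particular, $u$ is pointwise $C^{\frac{2s}{1-\gamma}}$ at $x_0$.
\end{theorem}

\begin{proof}
After a translation, $x_0=0$ and $-(-\Delta)^su=f(u)$ in $B_{1/2}$. By Theorem \ref{distributional}, this also holds in the sense of distributions. We may assume that $M:=\|u\|_{L^\infty(\R^n)}$ is positive.

\medskip

\textsc{Step 1.} We first show that
\begin{equation}\label{large}
|u(x)|\le C(1+M)|x|^\beta,\quad\forall x\in\R^n.
\end{equation}
Define
$$
p_0:=2,\qquad p_{j+1}:=2s+\gamma p_j,\qquad A_j:=\sup_{x\neq0}\frac{|u(x)|}{|x|^{p_j}}.
$$
Then $\beta-p_j=\gamma^j(\beta-2)$, so $p_j\nearrow\beta$. By \eqref{exponents}, for $j\ge1$ the exponents $p_j$ lie in $\big[2+\gamma,\frac{2}{1-\gamma}\big]$, a compact subset of $(2,3)$ that depends only on $\gamma$.

Since $u$ is bounded and $u(x)=o(|x|^2)$, the number $A_0$ is finite. If $A_j$ is finite, then $|f(u(y))|\le A_j^\gamma|y|^{p_{j+1}-2s}$. Lemma \ref{linear} with $p=p_{j+1}$, followed by Young's inequality, gives
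$$
A_{j+1}\le C\left(A_j^\gamma+M\right)\le\frac12A_j+C_1(1+M),
$$
where $C_1$ depends only on $n$ and $\gamma$. By induction,
$$
|u(x)|\le\left(2^{-j}A_0+2C_1(1+M)\right)|x|^{p_j},
$$
and \eqref{large} follows on letting $j\to\infty$.

\medskip

\textsc{Step 2.} With $C_0$ as in Lemma \ref{oscillation}, define $\varepsilon=\varepsilon(n,\gamma)>0$ by
$$
C_0\left(8^3\varepsilon\right)^{1-\gamma}=8^{-\gamma}.
$$
If $M\ge\varepsilon$, the theorem follows from \eqref{large}. Suppose that $M<\varepsilon$, and set $A:=8^3M$. We claim that
\begin{equation}\label{small}
|u(x)|\le A\max(r,|x|)^\beta,\quad\forall x\in\R^n,
\end{equation}
for $r=\frac18,\frac1{16},\frac1{32},\ldots$ This is clear for $r=1/8$, since $\beta<3$. If \eqref{small} holds for some $r\le1/8$, then
$$
v(x):=\frac{u(rx)}{Ar^\beta}
$$
satisfies $|v(x)|\le\max(1,|x|)^\beta$ and, as $\beta=2s+\gamma\beta$,
$$
-(-\Delta)^sv=A^{\gamma-1}f(v)\quad\textrm{in}\ B_4.
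$$
Since $v(0)=0$, Lemma \ref{oscillation} with $F=A^{\gamma-1}f$ yields
$$
|v|^\gamma\le C_0A^{1-\gamma}\le8^{-\gamma}\quad\textrm{in}\ B_1.
$$
Thus, $|u|\le Ar^\beta/8\le A(r/2)^\beta$ in $B_r$. Outside $B_r$, the right-hand side of \eqref{small} is unchanged when $r$ is replaced by $r/2$. Hence \eqref{small} holds for $r/2$, and the claim is proved. Letting $r\to0$, we conclude that $|u(x)|\le8^3M|x|^\beta$.
\end{proof}

\section{Consequences of the proof}\label{s5}

The argument applies to two further ranges of $s$.

\begin{remark}
The range $1-\gamma<s\le1-\frac\gamma2$ lies between the two regimes considered in \cite{PTU}. In this range, we still have $2s-1>1/3$ and $2<2s+2\gamma<\beta$, and the upper bounds in \eqref{exponents} are unchanged. The only difference is that $p_1-2=2(s+\gamma-1)$ is no longer bounded below in terms of $\gamma$. The proof therefore gives \eqref{mainestimate} at every $x_0\in B_{1/2}$ where $u(x)=o(|x-x_0|^2)$, with a constant that also depends on $s$.
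\end{remark}

\begin{remark}
The local estimate \cite[Theorem 5.1]{PTU}, for bounded solutions of $\Delta u=u_+^\gamma-u_-^\gamma$ in $B_1$, can be obtained by taking $s=1$ in the proof, with no passage to the limit. Extend $u$ by zero, and use \cite{I95} in place of Theorem \ref{distributional}. In Lemma \ref{linear}, let $\Psi$ be the radial fundamental solution of $-\Delta$ that vanishes on $\partial B_1$; then \eqref{kernel} holds and $S=-\Delta H\in C_c^\infty(\R^n)$. In Lemma \ref{oscillation}, the inequalities \eqref{touching} hold with $J=0$. The rest is identical.
\end{remark}

Lemma \ref{linear} relies on the linearity of the operator, and we make no claim about the fully nonlinear extension discussed in \cite[Section 6]{PTU}.

\end{document}
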